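\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\ex}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\bf Every smooth positive function is the front speed of a bistable reaction-diffusion equation in a periodic medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study which functions on the sphere arise as speeds of pulsating fronts of $u_t-\Delta u=f(x,u)$, where $f$ is spatially periodic and bistable. In every dimension $N\ge2$, each smooth positive function is realized exactly, in all directions at once, by a reaction term of class $C^m$ with $m$ as large as desired. This property characterizes the smooth functions among the positive ones. We also show that nonzero speeds are always continuously differentiable in the direction. Hence the conjecture of Ding and Giletti, that every continuous function of one sign is a front speed, fails as stated. It holds for smooth nowhere vanishing functions, and it holds in general up to an arbitrarily small uniform error.
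\end{abstract}

\section{Introduction}

The subject of this paper is the set of front speeds that can occur for the equation
\begin{equation}\label{eq}
u_t-\Delta u=f(x,u),\qquad (t,x)\in\R\times\R^N,
\end{equation}
with $N\ge2$. Following Ding and Giletti \cite{DG}, we call $f$ \emph{bistable} if it has three properties:
\begin{itemize}
\item[(B1)] $f\in C^1(\R^{N+1})$, and $f$ is periodic in each of $x_1,\dots,x_N$;
\item[(B2)] the constants $0$ and $1$ are linearly stable steady states;
\item[(B3)] every other steady state between $0$ and $1$ with the periods of $f$ is linearly unstable.
\end{itemize}
Stability refers to the sign of the periodic principal eigenvalue of $\Delta+f_u(x,u(x))$.

We start with what is known. If $f$ does not depend on $x$, there is a planar front whose speed is the same in all directions \cite{FM}. In a periodic medium, planar fronts are replaced by the following objects \cite{BH,Xin}.

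\begin{definition}
A pulsating front with direction $e\in\Sp$ and speed $c\neq0$ is a solution $U(ct-x\cdot e,x)$ of \eqref{eq} with values in $(0,1)$, where $U$ is periodic in its second variable, and $U(-\infty,\cdot)=0$, $U(+\infty,\cdot)=1$ uniformly. A front with speed $0$ is a steady state tending to $0$ as $x\cdot e\to+\infty$ and to $1$ as $x\cdot e\to-\infty$.
\end{definition}

For a bistable $f$ and each $e$, there is exactly one number $c_e$ which is the speed of a front with direction $e$. The front can be taken monotone in time, and $e\mapsto c_e$ does not change sign. See \cite{Du,GR} and \cite[Theorem 1]{DG}. A function on $\Sp$ is \emph{admissible} if it equals $e\mapsto c_e$ for some bistable $f$.

This function governs the large-scale geometry of solutions. It determines the spreading set of compactly supported data \cite{Ro}, and the results of \cite{GHR} for unbounded supports require a geometric condition on it. The curved fronts of Guo, Li, Liu and Wang \cite{GLLW} in the plane, and of Guo and Wang \cite{GW} in all dimensions, are constructed under conditions on $c_e$ and its gradient on a whole cone of directions. To know which of these phenomena occur, one has to know the admissible functions.

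Ding and Giletti \cite{DG} proved that arbitrary speeds of one sign can be prescribed at finitely many points of $\Sp\cap\mathbb Q^N$. They conjectured that every continuous function of one sign is admissible, and this conjecture is invoked in \cite{GW}. Their theorem does not prescribe the speed between the chosen directions. As far as we know, it has remained the strongest result on the question. It was used in \cite{GR2} to produce spreading sets with corners. On the side of necessary conditions, continuity of $c_e$ is studied in \cite{DLL}, and $c_e$ is twice differentiable under the stronger hypotheses of \cite{Guo,GW}. A different realization problem, for the motion of one-dimensional fronts, is solved in \cite{DLX}.

Our main result prescribes the speed exactly on the whole sphere.

\begin{theorem}\label{main}
Let $N\ge2$, $m\ge2$, and let $c\in C^\infty(\Sp)$ be positive. There is a bistable $f\in C^m(\R^{N+1})$ such that
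\[
c_e=c(e)\quad\text{for all }e\in\Sp .
\]
Moreover, $f$ is $C^\infty$ on $\{u\ne0\}$, it satisfies $f_u(x,0)=f_u(x,1)=-1$, and its period can be taken arbitrarily small.
\end{theorem}

No symmetry, convexity or closeness to a constant is assumed. Negative functions are obtained by changing $u$ into $1-u$. The next result shows that some regularity of $c$ is necessary.

\begin{theorem}\label{reg}
Let $j\ge1$ and let $f\in C^{2j-1}$ be bistable. Then $\{e:c_e\ne0\}$ is open, and $e\mapsto c_e$ is of class $C^j$ on this set.
\end{theorem}

The two theorems immediately give the following answer to the conjecture.

\begin{corollary}\label{cor}
{\rm(i)} A nowhere vanishing function on $\Sp$ is $C^\infty$ if and only if, for every $m$, it is the speed function of a bistable reaction term of class $C^m$.

{\rm(ii)} Every continuous function of one sign is a uniform limit of admissible functions.

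{\rm(iii)} A positive continuous function which is not $C^1$ is not admissible.
\end{corollary}

We add some comments. By \cite{Ro}, the spreading set in our media is $\{x:x\cdot e<c(e)\text{ for all }e\}$. So the interior of any convex body with a smooth positive support function is a spreading set.

The conditions on the speed in \cite[Theorems 1.3 and 1.5]{GW} can also be met for any polyhedral cone. Let $e_i\cdot e_0>0$, and suppose that the points $e_i/(e_i\cdot e_0)$ are the vertices of a polytope. For each vertex take an affine function which vanishes there and is positive on the rest of the polytope, and let $\psi$ be the product of these functions. Any smooth positive $c$ equal to $(e\cdot e_0)\exp(\mp\psi(e/(e\cdot e_0)))$ near the cone spanned by the $e_i$ satisfies (ii)--(iv) of the first, respectively the second, of those theorems.

Our result has two limitations. It does not characterize admissible functions that vanish somewhere. Also, our $f$ is bistable in the sense (B1)--(B3) of the conjecture, but $f(x,\cdot)$ changes sign many times, so it does not satisfy the pointwise sign condition imposed in \cite{GLLW,GW}.

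The proof of Theorem \ref{main} follows the two-step plan of Nash's embedding theorem \cite{Na2}: a large construction brings us near the target, and a small one reaches it. In the first step, $f$ oscillates strongly in finitely many ranges of values of $u$, called layers. The front then obeys an ordinary differential equation depending on $e$, and we control this equation for all $e$ simultaneously. One kind of layer acts through radial functions of ellipsoids, whose sums approximate those of intersection bodies \cite{GoW}. The other kind nearly traps fronts of a given slope; related mechanisms appear in \cite{DG,Mo}. In the second step, infinitely many small oscillations are added near $u=0$. As in \cite{Na1}, each acts through its quadratic term, and as in \cite{Ka}, errors are removed to high order before the next scale is used.

Section 2 collects the tools. Section 3 constructs a medium having fronts of speed $c(e)$. Section 4 shows that this medium is bistable and proves Theorem \ref{reg}. The longer proofs of Section 2 are in the appendix.

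\section{Preliminaries}

During the construction the upper stable state is a constant $\bar w$, which is rescaled to $1$ at the end. Brackets $\av\cdot$ denote the mean over the periodic variables. For a family of functions on $\Sp$ depending on a large parameter, the notation $p=O(A;B)$ means that $\|p\|_{C^j}\le C_jAB^j$ for all $j\geq0$, with $C_j$ independent of the parameter.

\subsection{The profile equation and a linear estimate}\label{s:prof}

Let $\sigma>0$ and $q\in\R^N\setminus\{0\}$. The function $U(\zeta,x)$, with $\zeta=\sigma t-q\cdot x$, solves \eqref{eq} if and only if
\begin{equation}\label{prof}
\cN_f(U):=LU-U-f(x,U)=0,\qquad L=\sigma\partial_\zeta-(\nabla_x-q\partial_\zeta)^2+1 .
\end{equation}
Let $C^r_0$ be the space of $x$-periodic functions whose derivatives up to order $r$ are continuous and vanish as $|\zeta|\to\infty$. We write $\|v\|_*=\|v\|_\infty+\|v_\zeta\|_\infty$.

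The operator $L^{-1}$ is the convolution with $\sigma^{-1}\ex^{-t}\Gamma(t,x)$, where $t=(\zeta+q\cdot x)/\sigma$ and $\Gamma$ is the heat kernel. Since $(|t|+|x|)\partial_t(\ex^{-t}\Gamma)$ is integrable, $L^{-1}$ is a $C^1$ function of $(\sigma,q)$ in the operator norm of each $C_0^r$. This has the following consequence.

\begin{itemize}
\item[(R)] Consider \eqref{prof} with one scalar unknown and one scalar normalization, all depending smoothly on $e$. Suppose that $f\in C^m$ and that the linearization at a solution is invertible. Apply $L^{-1}$ and the implicit function theorem. This gives a local branch of solutions, of class $C^1$ in $e$ with values in $C^{m-1}$. Each $e$-derivative solves the linearized problem, with data containing at most two $(\zeta,x)$-derivatives of the preceding ones. By induction, the branch is $C^j$ with values in $C^{m+1-2j}$ whenever $2j\le m+1$.
\end{itemize}

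Except in the proof of Theorem \ref{reg}, the function $c$ is now fixed, and we take
\[
\lambda=\tfrac12\big(c+\sqrt{c^2+4}\big)>1,\qquad q=\lambda e,\qquad \sigma=c\lambda=\lambda^2-1,\qquad\gamma=\lambda^{-2}.
\]
Thus $\zeta=\lambda(c(e)t-x\cdot e)$. The functions
\[
\Psi_\beta(\zeta)=\ex^\zeta+\beta\ex^{-\gamma\zeta}
\]
solve $L\Psi_\beta=0$, which is \eqref{prof} for $f=-u$. The coefficient $\beta$ measures the failure of the profile to tend to $0$.

\begin{lemma}\label{decay}
Let $v$ be a bounded solution of $Lv=0$ for $\zeta$ in a half-line, with $\av v=0$ and with period $2\pi/\Lambda$, $\Lambda$ large. At distance $d\ge1$ from the end point, $v$ and its derivatives up to order three are bounded by $\|v\|_\infty\ex^{-d\sqrt\Lambda/C}$.
\end{lemma}

\begin{proof}
The coefficient of $\ex^{\ii k\cdot x}$ is a combination of $\ex^{r\zeta}$ with $\sigma r-(\ii k-rq)^2+1=0$. For $r=r_1+\ii r_2$, the real and imaginary parts give $|k-r_2q|\le C(1+|r_1|)$ and $|r_2|\le C(1+r_1^2)$. Hence $|r_1|\ge\sqrt{|k|}/C$. The sum of the two roots has bounded real part, so just one exponential is bounded on the half-line. Now sum over $k\in\Lambda\Z^N\setminus\{0\}$.
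\end{proof}

Let $\chi\ge0$ be the multiple of a fixed bump function in $(-1,1)$ for which $Z:=L^{-1}\chi$ equals $\ex^{-\gamma\zeta}$ on $\{\zeta\ge1\}$. Choose $\eta\in C_c^\infty(1,2)$, smooth in $e$, with $\int\eta\ex^\zeta=1$ and $\int\eta\ex^{-\gamma\zeta}=0$. Put
\[
\chi_R=\ex^{-R}\chi(\zeta+R),\qquad Z_R=\ex^{-R}Z(\zeta+R),\qquad \ell_R(v)=\ex^R\int\eta(\zeta+R)\av v\,d\zeta .
\]

\begin{lemma}\label{lin}
Let $\mu$ be large, $R=2\log\mu$, and $\cL=L-1-f_u(x,V)$, where $f$ and $V$ are smooth with period at most $2\pi$. Assume that:
\begin{itemize}
\item[(a)] $f_u(x,V)=-1$ for large $|\zeta|$, and $-2\le f_u(x,V)\le-\frac12$ for $\zeta\le2$;
\item[(b)] on $\{\zeta\ge0\}$ there is a smooth $Y$ with bounded derivatives, $1\le Y\le\mu$ and $\cL Y\ge1$;
\item[(c)] $|V_\zeta|\le\mu$, $|\cL V_\zeta|\le\mu^{-11}$, $\ell_R(V_\zeta)=1$, and $V_\zeta\ge\frac12$ on $\{\zeta=0\}$.
\end{itemize}
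Then for $\varrho\in C_0^0$ and $l\in\R$, the problem $\cL v=\varrho+\beta\chi_R$, $\ell_R(v)=l$ has a unique solution $(v,\beta)\in C^0_0\times\R$, and
\[
\|v\|_\infty+|\beta|\le\mu^{12}(\|\varrho\|_\infty+|l|).
\]
\end{lemma}

\subsection{Small oscillations in the tail}

The next lemma changes $\beta$ by a prescribed function of $e$, using a reaction term that does not depend on $e$. The accuracy $K$ is arbitrary, while the frequency stays of order at most $\Lambda^6$.

\begin{lemma}\label{osc}
There is an integer $C_0=C_0(N)$ with the following property. Let $K\ge M\ge8C_0$ be integers. For large integers $\Lambda$ there is a function $\beta^*_{\Lambda,K}=O(\Lambda^{C_0-M};1)$ such that, whenever $\beta_-=O(\Lambda^{-M};1)$ and
\begin{equation}\label{hyp}
|\beta_+-\beta^*_{\Lambda,K}|\le\Lambda^{-M},\qquad\|\beta_+\|_{C^{K+3}}\le\Lambda^{K+4},
\end{equation}
one can find:
\begin{itemize}
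\item a smooth $G(x,u)$, independent of $e$, with period $2\pi/\Lambda$ and support in $\{\ex^{-1}<u<\ex\}$, such that $\|G\|_{C^j}\le C_j\Lambda^{6j-M/4}$;
\item numbers $s_e$ and smooth functions $V(\zeta,x)$ on $\{|\zeta|\le6\}$ with the same period, both continuous in $e$, such that
\end{itemize}
\begin{gather*}
V=\Psi_{\beta_-}(\zeta)\ \text{ for }\zeta\le-3,\qquad V=\Psi_{\beta_+}(\zeta+s_e)\ \text{ for }\zeta\ge3,\\
\|LV-G(x,V)\|_*\le\Lambda^{-K},\qquad |s_e|+\|V-\ex^\zeta\|_*\le\Lambda^{-M/4}.
\end{gather*}
\end{lemma}

\subsection{Layers and the effective equation}

Let $\Phi(x,w)$ be periodic in $x$, with $n=\Phi_w>0$. Given a source $g(w)$, define $f$ by
\begin{equation}\label{deff}
f(x,\Phi(x,w))=n\,g(w)-\Delta_x\Phi(x,w).
\end{equation}
Then $u=\Phi(x,w)$ solves \eqref{eq} if and only if
\begin{equation}\label{weq}
n^2w_t-\operatorname{div}(n^2\nabla w)+nn_w|\nabla w|^2=n^2g(w).
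\end{equation}
We take $\Phi=w$ except on finitely many disjoint intervals of $w$, the \emph{layers}, near which $g=0$. Inside a layer, $\Phi$ depends on a large integer $\omega$.

As $\omega\to\infty$, a front is described by a profile $W(s)$, $s=ct-x\cdot e$, with slope $P=W'>0$. It satisfies the \emph{effective equation}
\begin{equation}\label{eff}
\frac{dH}{dW}=c\,\cF-g(W).
\end{equation}
Outside the layers $H=P^2/2$ and $\cF=P$, and \eqref{eff} is exact. We now define the layers and their functions $H$, $\cF$. In both cases $\alpha(w)$ is a smooth amplitude, compactly supported in an interval $I$.

\medskip\noindent\emph{Fibre layers.} Let $\nu\in\Sp$ be proportional to an integer vector. Let $k_1,\dots,k_{N-1}\in\Z^N$ be an orthogonal basis of $\nu^\perp$, and let $0\le\alpha<1$. The layer consists of $2^{N-1}$ consecutive copies of $I$, on which
\[
n=\prod_{i=1}^{N-1}\big(1\pm\alpha(w)\cos(\omega k_i\cdot x)\big),
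\]
with one copy for each choice of signs. These products add up to $2^{N-1}$, so $\Phi=w$ again at the upper end. Put $\bar n=(1+\alpha^2/2)^{N-1}$, $\varsigma=(1-\alpha^2)^{3/2}/(1+\alpha^2/2)$ and
\begin{equation}\label{fib}
A_e=\bar n\big(\varsigma+(1-\varsigma)(\nu\cdot e)^2\big),\qquad H=\tfrac12A_eP^2,\qquad\cF=\bar nP .
\end{equation}
For $X=\sqrt{2H}$, equation \eqref{eff} reads $dX/dW=c\,\mathcal K$ with $\mathcal K=\bar nA_e^{-1/2}$. For $\alpha>0$, $\mathcal K$ is a positive multiple of
\[
\phi_{a,\nu}(e)=\big(a^2+(\nu\cdot e)^2\big)^{-1/2},\qquad a^2=\varsigma/(1-\varsigma).
\]
Every $a>0$ occurs, and $1-\alpha$ is of order $a^{4/3}$ for small $a$.

\medskip\noindent\emph{Ratchet layers.} Let $\kappa=k/b$ with $k\in\Z^N\setminus\{0\}$ and $b>0$, and let $\hat\kappa=\kappa/|\kappa|$. On $I$ put
\[
\Phi=w+(\omega b)^{-1}\alpha(w)\sin\omega(k\cdot x+bw),\qquad 0\le\alpha\le\tfrac12 .
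\]
With $n_0(\theta)=1+\alpha\cos\theta$, let $S(E)=\av{n_0(|\kappa|^2n_0^2+2E)^{1/2}}$ for $2E>-|\kappa|^2(1-\alpha)^2$. The derivative $S'$ decreases from $+\infty$ to $0$. For $Pe\ne\kappa$, write $\kappa-Pe=r\mathbf n$ with $r>0$ and $|\mathbf n|=1$. Define $E$ by $S'(E)=1/r$, and put
\begin{equation}\label{rat}
H=E-S\,\kappa\cdot\mathbf n+|\kappa|^2\av{n_0^2},\qquad\cF=PS/r .
\end{equation}
These formulas make sense for all $\kappa\ne0$. We have $H=0$ at $P=0$. Since $dE=r\,dS$,
\[
\partial_PH=P\Big(\frac{dS}{dr}(e\cdot\mathbf n)^2+\frac Sr\big(1-(e\cdot\mathbf n)^2\big)\Big)>0 .
\]
If $e\ne\hat\kappa$, then $H$ runs over $(0,\infty)$. If $e=\hat\kappa$, we use only $P>|\kappa|$, and $H$ runs over $(|\kappa|^2H_*(\alpha),\infty)$, where
\[
H_*(\alpha)=\tfrac12+\alpha+\big\langle n_0(n_0^2-(1-\alpha)^2)^{1/2}\big\rangle .
\]
Let $\alpha_*>0$ maximize $H_*$ on $[0,\frac12]$. From now on $\alpha\le\alpha_*$ in ratchet layers.

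We call a state $(H,e)$ \emph{regular} if $H>0$ and, in a ratchet layer with $e=\hat\kappa$, also $H>|\kappa|^2H_*(\alpha_*)$. On regular states, $\cF$ is a smooth function of $(H,e,\alpha,\kappa)$. It is homogeneous of degree one in $(\sqrt H,\kappa)$. Where $r\ge|\kappa|/2$, the ratio $S/r$ is bounded. As $r\to0$ with $\alpha=\alpha_*$, $S$ has a positive limit. Therefore
\begin{equation}\label{ratprop}
\begin{aligned}
&\cF(H,\hat\kappa)/|\kappa|\to\infty&&\text{as }H/|\kappa|^2\downarrow H_*(\alpha_*),\text{ if }\alpha=\alpha_*,\\
&\cF(H,e)\le C\sqrt H&&\text{if }e=-\hat\kappa,\text{ or if }H/|\kappa|^2\notin[1/C,C].
\end{aligned}
\end{equation}

The following two-scale expansion, in the manner of \cite{BLP,Lu}, justifies \eqref{eff}. The fast variable is $\vartheta=(\omega k_i\cdot x)_i$ in a fibre layer and $\vartheta=\omega(k\cdot x+bW)$ in a ratchet layer. The speed $c$ is a free parameter here.

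\begin{lemma}\label{wkb}
For each layer there are functions $w_j(\vartheta,W,P,e,c)$ and $F_j(W,P,e,c)$, independent of $\omega$ and smooth on regular states, with the following properties.

{\rm(i)} If $W'=P$ and $P'=\sum_{0\le j<J}\omega^{-j}F_j$, then $w=W+\sum_{0\le j\le J}\omega^{-1-j}w_j$ solves \eqref{weq} up to $\omega^{-J}$ times a smooth function of $(\vartheta,W,P,e,c,1/\omega)$. Moreover $w_s=P\psi+O(1/\omega)$ with $\psi>0$, and $\psi=1$ in a fibre layer.

{\rm(ii)} The equation $P'=F_0$ is \eqref{eff}. Near the ends of the layer, all $w_j$ vanish and $P'=cP$.

{\rm(iii)} In a fibre layer, $w_j$ and $F_j$ are polynomials in $P$, $e$, $c$ and $1/A_e$, with coefficients depending on $(\vartheta,W)$. Each derivative of a coefficient is polynomially bounded in terms of $\max|k_i|$, $(1-\max\alpha)^{-1}$ and finitely many derivatives of $\alpha$.
\end{lemma}

\subsection{The Funk transform}

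Let $\cR\mu(e)$ be the mean of $\mu$ over $\Sp\cap e^\perp$. On even spherical harmonics of degree $l$, $\cR$ is multiplication by a number of size $(1+l)^{1-N/2}$, see \cite{Gr}. So $\cR$ is an automorphism of the space of smooth even functions, and
\[
\cP=\{\cR\mu:\ \mu\text{ smooth, even and positive}\}
\]
is an open subset of that space.

\begin{lemma}\label{funk}
{\rm(i)} Each $\phi\in\cP$ is a $C^\infty$ limit of finite positive combinations of the $\phi_{a,\nu}$.

{\rm(ii)} Let $\varphi$ be smooth and positive, with $\varphi(-e_0)<\varphi(e_0)$. There is $\phi\in\cP$ such that $\phi\ge\varphi$, with equality exactly on a closed cap of small positive radius centred at $e_0$.

{\rm(iii)} There are $k_0$ and $\varepsilon_0>0$ with the following property. Let $\phi$ vary in a bounded set of smooth even functions, with $\|\phi-1\|_{C^{k_0}}\le\varepsilon_0$, and let $M\ge1$. For small $a$, one has $|\phi-\sum_jl_j\phi_{a,\nu_j}|\le a^M$, where $l_j\ge a^C$, $\sum l_j\le1$, and each $\nu_j$ is proportional to an integer vector of length at most $a^{-C}$. The exponent $C$ depends only on $N$ and $M$.
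\end{lemma}

\section{Existence of media with prescribed speeds}

We first solve the problem for the effective equation, with $c=c(e)$. We then pass to approximate fronts of \eqref{eq}, and finally remove the error.

\subsection{Control of the effective equation}

A \emph{stack} is an interval $[\underline w,\bar w]$ with finitely many layers and a smooth source $g\ge0$, such that $g=\bar w-w$ near $\bar w$ and $g=0$ near $\underline w$. Near $\bar w$, the profile tending to $\bar w$ has $H=(\bar w-W)^2/(2\lambda^2)$. Suppose that this solution of \eqref{eff} stays regular down to $\underline w$ for all $e$. Then $e\mapsto H(\underline w,e)$ is called the \emph{output} of the stack. Let $\cS$ be the closure in $C^\infty(\Sp)$ of the set of outputs.

\begin{lemma}\label{dense}
Every smooth nonnegative function belongs to $\cS$.
\end{lemma}

\begin{proof}
\textbf{Step 1: operations preserving $\cS$.} Cutting off the source $\bar w-w$ quickly gives a stack with an output. Rescaling $w$ multiplies an output by any positive constant. Appending a thin interval with $\int g=A$ adds $A$ to it, in the limit of zero thickness. Thus $0\in\cS$, and $\cS$ is stable under $H\mapsto\varrho H+A$ for $\varrho>0$, $A\ge0$.

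Let $\tau$ measure depth below $\underline w$. The set $\cS$ is also preserved along regular solutions of
\begin{align}
\partial_\tau H&=A-c\,\phi\sqrt{2H}&&(A\ge0,\ \phi\in\cP),\label{flow1}\\
\partial_\tau H&=-c\,\cF&&(\text{ratchet with }\alpha=\alpha_*\text{ and a smooth }\kappa(\tau)\ne0).\label{flow2}
\end{align}
To see this, approximate $\phi$ by Lemma \ref{funk}(i), and $\kappa(\tau)$ by a step function. Approximate all directions by those of integer vectors. Then alternate thin source intervals and thin layers, in which $\alpha$ is constant except on much shorter ramps. The Lie product formula gives convergence in $C^\infty(\Sp)$, because the vector fields are smooth in $(H,e)$.

\textbf{Step 2: a cap around each direction.} Fix $e_0$, and choose $\varepsilon\in(0,1)$ with $\sqrt\varepsilon/c(-e_0)<1/(2c(e_0))$. For $\varrho<H_*(\alpha_*)^{-1/2}$, solve \eqref{flow2} from $H=1$, with $\kappa(\tau)=-\varrho\sqrt{H(\tau,-e_0)}\,e_0$, until $H(\tau,-e_0)=\varepsilon$. By the first line of \eqref{ratprop}, the duration tends to $0$ as $\varrho$ increases to its limit. By the second line, for $\varrho$ near this limit, $H$ stays positive on the sphere and $H(\tau,e_0)\ge1/4$.

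Fix such a $\varrho$, and hence $\kappa(\tau)$, and call the final value $X_0^2/2$. Then $X_0/c$ is smaller at $-e_0$ than at $e_0$. Lemma \ref{funk}(ii) gives $\phi_0\in\cP$ and a small open cap $B=B(e_0)$ such that
\begin{equation}\label{touch}
c\,\phi_0\ge X_0,\quad\text{with equality exactly on }\overline B .
\end{equation}
Given a smooth $X\ge X_0$, solve \eqref{flow2} backwards from $X^2/2$. The solution stays above the previous one, so it is regular. It does not blow up, by \eqref{ratprop}. Its initial value $\hat H$ is at least $1$, and equals $1$ where $X=X_0$. By Step 1,
\begin{equation}\label{pull}
\hat H-1\in\cS\quad\Longrightarrow\quad X^2/2\in\cS .
\end{equation}

\textbf{Step 3: induction.} Call a closed set $\Sigma\subset\Sp$ \emph{good} if $\cS$ contains every smooth $H\ge0$ that vanishes near $\Sigma$. The sphere is good, and we must show that the empty set is good. Finitely many closed subsets of the caps $B(e_0)$ cover the sphere. It therefore suffices to prove that $\Sigma$ is good whenever $\Sigma\cup B'$ is good, where $B'\subset B$ is closed.

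Let $H\ge0$ vanish near $\Sigma$. Take an open set $O\supset\Sigma$ whose closure misses $\operatorname{supp}H$. Let $\chi_1\ge0$ be smooth, zero on $O$ and positive on $\operatorname{supp}H$. Let $\chi_2\in C_c^\infty(O;[0,1])$ equal $1$ near $\Sigma$. Fix $A>0$, let $T\to\infty$, and put
\[
\epsilon_T=\exp\big(-1/(\chi_1+(\log T)^{-2})\big).
\]
These functions are bounded in $C^\infty$. Each derivative of $\log\epsilon_T$ is bounded by a power of $\log T$, and $\epsilon_T=\ex^{-(\log T)^2}$ on $O$.

With $X=\sqrt{2H}$, $\psi=c\phi$ and $p=A/\psi$, equation \eqref{flow1} is equivalent, for $X>p$, to
\[
\partial_\tau\Xi(X)=-\psi,\qquad\Xi(X)=X+p\log(X-p).
\]
Here $\Xi$ is an increasing diffeomorphism from $(p,\infty)$ onto $\R$. Treating $\psi$ as a variable, define
\[
X_{\rm out}=\big(2H+(p+A\epsilon_T)^2\big)^{1/2},\qquad X_{\rm in}=\Xi^{-1}\big(\Xi(X_{\rm out})+T\psi\big).
\]
Near $\operatorname{supp}H$, the difference $X_{\rm out}-p$ is bounded below, and elsewhere it equals $A\epsilon_T$. So each derivative of $\Xi(X_{\rm out})$ is bounded by a power of $\log T$. Hence $X_{\rm in}/T\to\psi$ in $C^\infty_{\rm loc}$, as a function of $(e,\psi)$.

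By the implicit function theorem, we can solve $X_{\rm in}/T=c\phi_0$ near $\overline B$ for $\psi=c\phi_T$. Cutting off $\phi_T-\phi_0$ and reflecting it, we obtain even functions $\phi_T\to\phi_0$ in $C^\infty(\Sp)$. For large $T$, we have $\phi_T\in\cP$. By \eqref{touch}, also $X_{\rm in}/T\ge X_0$, with equality on $\overline B$.

The function $X=(1-\chi_2)X_{\rm in}/T+\chi_2X_0$ is at least $X_0$, with equality near $\Sigma\cup B'$. By \eqref{pull} and Step 1, $(TX)^2/2\in\cS$. Following \eqref{flow1} for time $T$ gives
\[
\tilde X^2/2\in\cS,\qquad\tilde X=\Xi^{-1}\big(\Xi(TX)-T\psi\big).
\]
Outside $\operatorname{supp}\chi_2$ we have $\tilde X=X_{\rm out}$. In $O$ we have $p<\tilde X\le X_{\rm out}=p+A\ex^{-(\log T)^2}$. The derivatives of $\Xi^{-1}$, including those in $p$, are bounded on half-lines $(-\infty,C]$. So the derivatives of $\tilde X$ grow at most polynomially in $T$. By interpolation, $\tilde X-X_{\rm out}\to0$ in $C^\infty$. Finally $\|X_{\rm out}^2/2-H\|_{C^j}\le C_jA^2$. Letting $T\to\infty$ and then $A\to0$ gives $H\in\cS$.
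\end{proof}

To solve the effective equation exactly, we allow \emph{ideal layers}. An ideal layer with even datum $\phi$ is a level across which $\sqrt{2H}$ increases by $c\phi$. It will later be replaced by fibre layers. Put $R_0=10$.

\begin{lemma}\label{ideal}
There are $0<w_*<\bar w$, a number $d>0$, finitely many layers and ideal layers in $(w_*,\bar w)$, and a smooth source $g$ vanishing near all of them, such that
\begin{gather*}
g=-w\text{ for }w\le\ex^5,\qquad g<0\text{ on }(0,w_*),\qquad g'(w_*)>0,\\
g\ge0\text{ on }[w_*,\bar w],\qquad g=\bar w-w\text{ near }[\bar w,\infty),
\end{gather*}
and the following holds. If $\beta$ is smooth and small in $C^{k_0}$, the ideal layers can be given data $d^2\phi_i$, with $\|\phi_i-1\|_{C^{k_0}}\le\varepsilon_0$, so that for every $e$ a regular solution of \eqref{eff} joins the profile $\ex^{-R_0}\Psi_{\beta(e)}(\zeta+R_0)$ to $\bar w$. The values $\phi_i(e)$ are smooth functions of $(e,\beta(e),\beta(-e))$.
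\end{lemma}

\begin{proof}
We build upwards, at first with $\beta=0$ and all $\phi_i=1$. Choose $g$ up to a level slightly above $w_*$, near which it vanishes. The solution $H=\lambda^2W^2/2$ continues to that level with a value $H_0(e)>0$.

A ratchet layer with amplitude $\alpha(w/d)$ then adds $d\,(I(e)+o(1))$ to $H$ as $d\to0$, where $I(e)=c(e)\int\cF(H_0(e),e;\alpha(t),\kappa)\,dt$. By \eqref{ratprop}, for any $e_1$ we can arrange that $I(e_1)>I(-e_1)$. This inequality survives small changes of $e_1$ and $\kappa$. By compactness, there are finitely many ratchet layers such that, for each $e$, one of them has $I(e)\ne I(-e)$.

Place these layers one above the other. Below and above each, insert a triple: an ideal layer $d^2\phi$, an interval of length $d^2$ with $0\le g\le1$ and $g\not\equiv0$, and an ideal layer $d^2\phi'$. Fix $d$ small. Then for each $e$ there is a triple throughout which $H(e)\ne H(-e)$. At the top of that triple, the derivatives of $\sqrt{2H}$ with respect to $\phi'$ and $\phi$ are
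\[
d^2c\qquad\text{and}\qquad d^2c\,\exp\int\frac{g}{2H}\,dW .
\]
Their ratio takes different values at $e$ and $-e$.

Let $\mathcal H(e,\beta,(\phi_i))$ be the value of $H$ above all these pieces. We have shown that the derivative $\mathsf A(e)$ of $(\phi_i)\mapsto(\mathcal H(e,0,(\phi_i)),\mathcal H(-e,0,(\phi_i)))$ at $\mathbf 1$ has rank two for all $e$. By Lemma \ref{dense}, we can put on top a stack whose output $H_1$ is as close as we like to $\mathcal H(\cdot,0,\mathbf1)$ in $C^{k_0}$. The implicit function theorem then solves
\[
\mathcal H(\pm e,\beta(\pm e),(\phi_i))=H_1(\pm e),\qquad(\phi_i)=\mathbf1+\mathsf A(e)^Tz,
\]
for a small $z\in\R^2$. Replacing $e$ by $-e$ exchanges the two equations, so the $\phi_i$ are even.
\end{proof}

\subsection{Approximate fronts}

We now fix the exponents
\[
M=8C_0+40m,\qquad K=840(M+2),\qquad k_*=3(K+3),\qquad J=1200(M+2)+2 .
\]
An integer $n_*$ is chosen in the next lemma, and a large integer $\Lambda_0$ is chosen last. For $i\ge1$ put
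\[
\omega=\Lambda_0^{n_*},\qquad\mu_1=\omega^{10},\qquad\Lambda_i=\mu_i^{120},\qquad\mu_{i+1}=\Lambda_i^7,\qquad R_i=2\log\mu_i .
\]
Let $K_0=1200n_*(M+2)$, let $K_i=K$ for $i\ge1$, and let $\beta_i^*=\beta^*_{\Lambda_i,K_i}$. Then
\begin{equation}\label{scales}
\Lambda_i^{-K_i}=\Lambda_{i+1}^{-M-2}\quad(i\ge0),\qquad\omega^{2-J}=\Lambda_1^{-M-2}.
\end{equation}
All functions below have period $2\pi/\Lambda_0$ in each $x_i$. Norms of reaction terms are taken over $-1\le u\le\bar w+1$.

\begin{lemma}\label{base}
There is $n_*$ such that, for large $\Lambda_0$, there exist a smooth $f_0$ of the form \eqref{deff}, a function $\beta_0(e)$, and functions $U_0$ on $\{\zeta\ge2-R_0\}$, continuous in $e$, with these properties.
\begin{itemize}
\item[(a)] $\|f_0\|_{C^j}\le\omega^{j+3}$ for $j\le k_*$, and $\beta_0$ satisfies \eqref{hyp} for $(\Lambda_0,K_0)$.
\item[(b)] $U_0=\ex^{-R_0}\Psi_{\beta_0}(\zeta+R_0)$ for $\zeta\le4$, $U_0(+\infty,\cdot)=\bar w$, $0<\partial_\zeta U_0\le\omega$, and $\|\cN_{f_0}(U_0)\|_*\le\omega^{2-J}$.
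\item[(c)] On $\{\zeta\ge-1\}$ there is a smooth $Y$ with bounded derivatives, such that $1\le Y\le\mu_1$ and $(L-1-\partial_uf_0(x,U_0))Y\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a=1/\Lambda_0$, and apply Lemma \ref{ideal} with $\beta=\beta_0^*$. The $\phi_i$ stay bounded in $C^\infty$ as $\Lambda_0\to\infty$. By Lemma \ref{funk}(iii), each ideal layer can be replaced by fibre layers of bounded total thickness, with
\[
\Big|\int\mathcal K\,dW-d^2\phi_i\Big|\le a^{M+1}.
\]
Here each amplitude equals the value corresponding to $a$, except on ramps whose length is a fixed high power of $a$; note that $\mathcal K\le C/a$ on the ramps. The higher levels, including $\bar w$, are translated to make room.

Define $f_0$ by \eqref{deff} with the source $g+\omega^{-J}g_1$. Here $g_1\ge0$ is bounded in $C^\infty$, is supported at a fixed distance inside $(w_*,\bar w)$, and is positive at the zeros of $g$ in this interval. The term $\omega^{-J}g_1$ matters only in Section 4, and we treat it as an error.

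Solve the equation of Lemma \ref{wkb}(i) in the layers, and \eqref{eff} elsewhere, downwards from $\bar w$. Put $U_0=\Phi(x,w)$. In the layers that do not depend on $a$, this is a regular perturbation of \eqref{eff}. In the others, $X=\sqrt{2H}$ satisfies
\[
\frac{dX}{dW}=c\,\mathcal K+\sum_{1\le j<J}\omega^{-j}\tilde F_j(W,X,e).
\]
An $e$-derivative of a power of $A_e$ costs a factor $C/a$. So, by Lemma \ref{wkb}(iii), for $X$ in a compact subset of $(0,\infty)$,
\[
\int\mathcal K\,dW\le C,\qquad|\partial_e^i\mathcal K|\le C_ia^{-i}\mathcal K,\qquad|\partial_X^l\partial_e^i\tilde F_j|\le C_{i,l}\,a^{-n_1-i},
\]
where $n_1$ does not depend on $i$, $l$ or $K_0$. Take $n_*\ge n_1+M+1$. Gronwall's lemma shows that the solution exists and differs by $O(a^{M+1})$ from that of Lemma \ref{ideal} outside the new layers. It also gives $|\partial_e^iX|\le C_ia^{-i}$ for every $i$. Normalize $\zeta$ so that $U_0$ has the form stated in (b). Then $|\beta_0-\beta_0^*|\le Ca^{M+1}$ and $\beta_0=O(1;\Lambda_0)$, which gives \eqref{hyp}.

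The remaining estimates involve finitely many derivatives of the amplitudes, of $1/n$, and of the $w_j$, $F_j$, in their slow and fast variables. These are bounded by a power of $1/a$ independent of $K_0$. We take $n_*$ so large that all resulting factors are at most $\omega^{1/2}$. This gives (a) and (b). It also gives the bound $\omega^{2-J}$ for the derivative of the error with respect to the free parameter $c$.

For (c), write the approximate solution as $U(s,x;c)$, with $W(0)$ fixed, and let $\cL$ be the operator in (c). Differentiating the equation gives
\[
\cL U_s=O(\omega^{2-J}),\qquad\cL U_c=-U_s+O(\omega^{2-J}).
\]
The derivative $\partial_cX$ is bounded, so $|U_c|\le C(1+|s|)U_s$. Near $\bar w$ we have $\partial_uf_0=-1$, and $U_s$ decays exponentially. Elsewhere $U_s\ge1/\omega$ and $|\partial_uf_0|\le\omega^4$. Hence $Y=3+\omega^6(\omega U_s-U_c)$ satisfies (c).
\end{proof}

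\subsection{Exact fronts}

\begin{lemma}\label{exact}
For large $\Lambda_0$ there is $f\in C^m$, smooth on $\{u\ne0\}$, such that $f=f_0$ outside $\{0<u<1\}$ and $\|f-f_0\|_{C^m}\le2/\Lambda_0$, with the following property. For every $e$, \eqref{prof} has a solution with $U(-\infty,\cdot)=0$ and $U(+\infty,\cdot)=\bar w$.
\end{lemma}

\begin{proof}
We construct smooth $f_i$, and functions $V_i$ that are continuous in $e$ and have limits $0$ and $\bar w$. For $i\ge1$ they will satisfy
\begin{gather}
f_i=-u\ \text{ for }u\le1/\mu_i,\qquad\|f_i\|_{C^j}\le\mu_i^{j+1}\ (j\le k_*),\qquad\|f_i-f_{i-1}\|_{C^m}\le1/\Lambda_{i-1},\label{P1}\\
V_i=\ex^\zeta+\beta_i^*Z_{R_i}\ \text{ for }\zeta\le-R_{i-1}-4,\qquad\|\cN_{f_i}(V_i)-\beta_i^*\chi_{R_i}\|_*\le\Lambda_i^{-M-1},\label{P2}\\
\big\|(1+\ex^{-\zeta})(V_i-V_{i-1})\big\|_*\le1/\Lambda_{i-1}\qquad(i\ge2).\label{P3}
\end{gather}
Step 1 produces $(f_{i+1},V_{i+1})$ from a triple $(f_i,U_i,\beta_i)$, starting with that of Lemma \ref{base}. Steps 2 and 3 produce $(U_i,\beta_i)$ from $(f_i,V_i)$.

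\textbf{Step 1: gluing.} Write $R=R_i$. Suppose that $\beta_i$ satisfies \eqref{hyp} for $(\Lambda_i,K_i)$, and that
\begin{equation}\label{glue}
\|\cN_{f_i}(U_i)\|_{*,\{\zeta+R\ge2\}}+\|U_i-\ex^{-R}\Psi_{\beta_i}(\zeta+R)\|_{C^3(\{2\le\zeta+R\le6\})}\le\Lambda_{i+1}^{-M-2}.
\end{equation}
Apply Lemma \ref{osc} with $\beta_+=\beta_i$ and
\[
\beta_-=\beta_{i+1}^*\ex^{-(1+\gamma)(R_{i+1}-R)}=O(\Lambda_i^{-M};1).
\]
Put $f_{i+1}=f_i+\ex^{-R}G(x,\ex^Ru)$ and
\[
V_{i+1}=\begin{cases}U_i(\zeta+s_e,x),&\zeta+R\ge5,\\ \ex^{-R}V(\zeta+R,x),&|\zeta+R|\le4,\\ \ex^\zeta+\beta^*_{i+1}Z_{R_{i+1}},&\zeta+R\le-4.\end{cases}
\]
The first two expressions are joined by a fixed cutoff. The last two agree near $\zeta+R=-4$, by the choice of $\beta_-$. Only the middle one takes values in the support of the new term. The bounds on $G$ give \eqref{P1} for $i+1$, while \eqref{scales} and \eqref{glue} give \eqref{P2}. For $i=0$ we also obtain $\|\ex^{-\zeta}V_1-1\|_{*,\{\zeta\le2\}}\le1/\Lambda_0$.

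\textbf{Step 2: an exact solution with an artificial force.} Let $i\ge1$, and drop the index. We check the hypotheses of Lemma \ref{lin} for $(f,V)$. Conditions (a) and (c) follow from \eqref{P1}--\eqref{P3}, the bound on $V_1$ and Lemma \ref{base}(b). For (b), take the function $Y$ of Lemma \ref{base}, shifted as $U_0$ was in Step 1. It remains suitable because, on $\{\zeta\ge0\}$,
\[
|f_u(x,V)-\partial_uf_0(x,V_1)|\le2\mu_1^3/\Lambda_1\le1/\mu_1 .
\]
Since $|f_{uu}|\le\mu^3$, the contraction principle gives a unique solution of
\begin{equation}\label{force}
\cN_f(U)=\beta\chi_R,\qquad\ell_R(U)=1,\qquad\|U-V\|_\infty+|\beta-\beta^*|<\Lambda^{-M},
\end{equation}
with $U-V\in C^0_0$. The linearization at $U$ has an inverse of norm at most $2\mu^{12}$. By (R) and uniqueness, $(U,\beta)$ is smooth in all variables, including $e$.

For $\zeta\le-R/2-1$ we have $U\le1/\mu$, and so $LU=\beta\chi_R$. The normalization then forces $\av U=\ex^\zeta+\beta Z_R$ there. By Lemma \ref{decay}, the $C^3$ norm of $U-\av U$ on $\{\zeta+R\le6\}$ is at most $\mu^{-\sqrt{\Lambda_0}/C}$. This proves \eqref{glue} if $\Lambda_0$ is large, uniformly in $i$.

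\textbf{Step 3: derivatives.} Give weight $1$ to $\partial_\zeta$ and $\partial_x$, and weight $3$ to $\partial_e$. We claim that each derivative of $(U,\beta)$ of weight $j$, $1\le j\le k_*$, is bounded by $\mu^{20(2j-1)}$.

Differentiate \eqref{force} and argue by induction on $j$. The derivatives of $L$, $\chi_R$ and $\ell_R$ produce only terms of lower weight. For $\ell_R$ of a $(\zeta,x)$-derivative, this follows by integration by parts. Apart from the term in the linearized operator, the chain rule produces $\partial_x^l\partial_u^rf$ times $r$ derivatives of $U$ of total weight $j-l$, with $2l+r\ge2$. Such a product is at most
\[
\mu^{\,l+r+1+20(2(j-l)-r)}\le\mu^{20(2j-1)-17}.
\]
The lower weight terms obey the same bound, up to a constant. Inverting the linearization costs $2\mu^{12}$, which proves the claim. In particular $\|\beta\|_{C^{K+3}}\le\Lambda^{K+4}$, so \eqref{hyp} holds and Step 1 applies.

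It remains to check \eqref{P3} for $i+1$. Lemma \ref{lin}, applied to $U_\zeta-V_\zeta$, gives $\|U-V\|_*\le\Lambda^{1-M}$. The shift by $s_e$ changes $U$ by at most $\Lambda^{1-M/4}$ in this norm. On $\{\zeta+R\ge4\}$ the weight in \eqref{P3} is at most $\mu^2$, so these bounds suffice there. On $\{\zeta+R\le4\}$, both $\ex^{-\zeta}V_i$ and $\ex^{-\zeta}V_{i+1}$ are within $C\Lambda^{-M/4}$ of $1$ in the same norm, by \eqref{P2} and Lemma \ref{osc}.

\textbf{Step 4: the limit.} The $f_i$ converge in $C^m$ to some $f$, and the sequence is eventually constant near each level $u\neq0$. The $V_i$ converge uniformly to some $U$ with the required limits. By \eqref{P2}, $\cN_f(U)=0$ in the sense of distributions, and hence classically.
\end{proof}

\section{Bistability of the medium and regularity of the speed}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be given by Lemma \ref{exact}. We have $f=-u$ for $u\le0$ and $f=\bar w-u$ near $[\bar w,\infty)$. Thus $0$ and $\bar w$ are linearly stable, and the maximum principle gives $0<U<\bar w$. So there is a pulsating front with speed $c(e)$ in every direction $e$. It remains to verify (B3).

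Let $u=\Phi(x,w)$ be a steady state with period $2\pi/\Lambda_0$ and $0\le u\le\bar w$. It solves the stationary form of \eqref{weq} with a bounded source $\tilde g(x,w)$. This source is negative for $0<w<w_*$ and, thanks to $g_1$, positive for $w_*<w<\bar w$. We claim that
\begin{equation}\label{small}
\max w-\min w\le C\Lambda_0^{-2}.
\end{equation}

We use Stampacchia's truncation argument \cite{St} in the following form. Let $t_0$ be at least a median of $w$. Suppose that $v=(w-t)_+$ satisfies $\int|\nabla v|^2\le A\int v$ on the period cell for all $t\ge t_0$. Then
\[
\max w\le t_0+C(N)A\Lambda_0^{-2}.
\]
The Sobolev--Poincar\'e inequality needed here is available because $v$ vanishes on half of the cell.

There is $\delta>0$, independent of $\Lambda_0$, such that $g=0$ within distance $2\delta$ of every layer. Let $t_0$ be the larger of the median and $\max w-h$, where $h$ is chosen below. Test \eqref{weq} with $v$.
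\begin{itemize}
\item If $\max w$ is farther than $\delta$ from the layers, take $h=\delta$. Then $n=1$ where $v>0$, and the inequality holds with $A=C$.
\item Otherwise take $h=\omega^{-3}$. We have $\omega^{-1/2}\le n\le C$ and $|n_w|\le\omega^2$, so $|n_w|v\le n/2$ and the quadratic term is absorbed. The source is $O(\omega^{-J})$ where $v>0$, so the inequality holds with $A=C\omega^{1-J}$.
\end{itemize}
In both cases $\max w-t_0<h$. Hence $t_0$ is the median, and $\max w$ exceeds it by at most $C\Lambda_0^{-2}$. The same argument applies to $\min w$, which proves \eqref{small}.

If $\min w>w_*$, then $\tilde g\le0$ at a minimum point, so $w\equiv\bar w$. Likewise $\max w<w_*$ implies $w\equiv0$. In the remaining case, \eqref{small} shows that $u$ is uniformly close to $w_*$. There $f_u>0$, so $u$ is linearly unstable.

Thus $f(x,\bar wu)/\bar w$ is bistable. By uniqueness of the speed, $c_e=c(e)$ for all $e$.
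\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
We may assume that $c_{e_0}>0$. Use \eqref{prof} with $q=e$, with $\sigma$ as the scalar unknown, and with $U(0,0)$ prescribed. Let $U$ be a monotone front for $e_0$, and let $\cL=L-1-f_u(x,U)$. Then $\cL U_\zeta=0$, and $U_\zeta>0$ by the strong maximum principle.

By (B2), the linearizations at $0$ and $1$ have smooth positive periodic strict supersolutions. Joining them gives a function $Y$, bounded above and below by positive constants, with $\cL Y\ge1$ for $|\zeta|\ge\zeta_0$. Adding a large compactly supported potential therefore makes $\cL$ invertible on $C_0^0$. So the linearized problem is Fredholm of index zero.

Suppose that $\cL v=\sigma'U_\zeta$ with $v\in C_0^0$ and $v(0,0)=0$. We may assume that $\sigma'\ge0$. Let $\tau=\min_{|\zeta|\le\zeta_0}v/U_\zeta$. By the maximum principle on $\{|\zeta|\ge\zeta_0\}$, the supersolution $v-\tau U_\zeta$ is nonnegative everywhere. It vanishes at some point. The strong maximum principle and periodicity show that it vanishes identically. Hence $\sigma'=0$ and $v=0$.

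Now (R) gives fronts for $e$ near $e_0$, whose speeds are positive and of class $C^j$ in $e$. They take values in $(0,1)$, by the maximum principle near the stable states. By uniqueness, their speeds are the $c_e$.
\end{proof}

\section{Appendix}

Here we prove Lemmas \ref{lin}--\ref{funk}.

\begin{proof}[Proof of Lemma \ref{lin}]
After applying $L^{-1}$, the problem is a compact perturbation of the identity, since $1+f_u(x,V)$ has compact support. It is enough to prove the estimate, and we may assume that $\beta\ge0$. Put
\[
\tau=\min_{\zeta=0}v/V_\zeta,\qquad v_1=v-\tau V_\zeta,\qquad\delta=\|\varrho\|_\infty+|\tau|\mu^{-11}.
\]
Then $|\cL v_1-\beta\chi_R|\le\delta$, and $\min_{\zeta=0}v_1=0$. The maximum principle holds on $\{\zeta\ge0\}$ and on $\{\zeta\le0\}$, with barriers $Y$ and $2$. It gives $v_2:=v_1+\mu\delta\ge0$.

On $\{\zeta\le2\}$ we have $(L+1)v_2\ge\beta\chi_R$. Compare $v_2$ with the bounded $x$-independent solution that vanishes at $\zeta=2$. The negative root of $\lambda^2r^2-\sigma r-2$ exceeds $-2$, so $v_2\ge\beta\ex^{-3R}/C$ on $\{\zeta=0\}$. Since $\min_{\zeta=0}v_2=\mu\delta$, we get $\beta\le C\mu^7\delta$.

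On $\{|\zeta|<1\}$ we have $|\cL v_2|\le C\mu\delta$. Return to the variables $(t,x)$. By periodicity, each point of the hyperplane $\{\zeta=0\}$ lies within a bounded distance of a zero of $v_1$ on this hyperplane which is later by at least one time unit. The parabolic Harnack inequality gives $v_2\le C\mu\delta$ on the hyperplane. The maximum principle now yields $\|v_1\|_\infty\le C\mu^8\delta$.

Finally, $l=\tau+\ell_R(v_1)$ implies $|\tau|\le|l|+C\mu^{10}\delta$. For large $\mu$ this gives $\delta\le2\|\varrho\|_\infty+|l|$, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{osc}]
Call a quantity \emph{negligible} if it is $O(\Lambda^{-K-1})$. Multiplicative constants may depend on $K$, but exponents denoted by $C$ depend only on $N$. Put
\[
h_i=\Lambda^{-2-i/K},\qquad\Omega_i=h_i^{-2},\qquad\delta_i=\Lambda^{-M(i+3)/4}.
\]
Fix a real $y\in C_c^\infty(-1,1)$ with $y\not\equiv0$. Fix a nonnegative $\eta_0\in C_c^\infty(\R^N\setminus\{0\})$ equal to $1$ near the surface $\{q(e):e\in\Sp\}$. Let $d$ be a smooth function on $\R^N$ equal to $d_0(|\xi|-\lambda(\xi/|\xi|))$ near $\operatorname{supp}\eta_0$, where the small constant $d_0>0$ is fixed in Step 3.

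We take $G=G_1+\dots+G_K$, where
\begin{gather*}
G_i(x,u)=y(\log u)\sum_ka_k\cos(\Omega_i\log u+k\cdot x),\qquad a_k^2=(4\Lambda h_i)^NB_i(k/\Omega_i),\\
B_i(\xi)=\eta_0(\xi)\Big(\Lambda\delta_i+p_i(\xi/|\xi|)\cos\big(d(\xi)/h_i\big)\Big).
\end{gather*}
The sum is over $k\in\Lambda(4\Z^N+(1,0,\dots,0))$, so no two indices are opposite. The functions
\[
p_i=O(\delta_i;1/h_{i-1})
\]
will be chosen successively. For large $\Lambda$ we have $B_i\ge0$ and $\|G_i\|_{C^j}\le C_j\delta_i^{1/2}\Lambda^C\Omega_i^j$. Since $\Omega_i\le\Lambda^6$, this gives the stated bound on $G$.

\textbf{Step 1: the expansion.} Let $\mathcal G$ act as $L^{-1}$ on the nonzero Fourier modes in $x$. On the mean, let it be the inverse of $L$ that vanishes for $\zeta\le-1$. Solve
\[
V=\Psi_{\beta_-}+\mathcal G[G(x,V)]
\]
formally, expanding $G$ about $u=\ex^\zeta$, and keep the terms of total degree at most $K$ in $(G,\beta_-)$. The operator $\mathcal G$ is applied only to functions supported in $\{|\zeta|<1\}$.

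The symbol of $L$ is $\mathsf s=\ii\sigma\tau+|k-\tau q|^2+1$. It satisfies $|\partial_e\mathsf s|\le C(1+|\tau|)^{1/2}|\mathsf s|$, and $|\partial_e^j\mathsf s|\le C_j(1+|\tau|)|\mathsf s|$ for $j\ge2$. Hence
\begin{equation}\label{half}
|\partial_e^j(1/\mathsf s)|\le C_j(1+|\tau|)^{j/2}.
\end{equation}
Consider bounds of the form $|\partial_e^j\partial_\zeta^lv|\le C_{j,l}Ah_i^{-j-2l}$. Each term has $O(\Lambda^{6N})$ modes in $x$. By \eqref{half}, Plancherel's theorem and the Sobolev inequality, $\mathcal G$ preserves such bounds, with $A$ multiplied by $\Lambda^C$. By induction, a term of degree $r$ built from $G_1,\dots,G_i$ and $\beta_-$ satisfies them, where $A$ is the product of $\Lambda^{Cr}$, a factor $\delta_j^{1/2}$ for each $G_j$, and a factor $\delta_1$ for each $\beta_-$. If $C_0$ is large, Taylor's formula then shows that $\|LV-G(x,V)\|_*$ is negligible, and $\|V-\ex^\zeta\|_*=O(\Lambda^{-M/4-1})$.

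Let $\varrho$ be the truncated expansion of $G(x,V)$. For $\zeta\ge1$,
\begin{gather*}
\av V=(1-a_-)\ex^\zeta+(\beta_-+a_+)\ex^{-\gamma\zeta},\\
a_+=\frac1{1+\lambda^2}\int\ex^{\gamma\zeta}\av\varrho\,d\zeta,\qquad a_-=\frac1{1+\lambda^2}\int\ex^{-\zeta}\av\varrho\,d\zeta .
\end{gather*}
So $\av V=\Psi_\beta(\zeta+s_e)$, with $s_e=\log(1-a_-)$ and $\beta=(\beta_-+a_+)(1-a_-)^\gamma$.

Let $\beta^{(i)}$ be this coefficient for $G_1+\dots+G_i$, so that $\beta^{(0)}=\beta_-$. A term of that expansion containing $G_i$ exactly once has mean zero, because $\Omega_i/\Omega_{i-1}\to\infty$. A term containing it twice, together with another factor, has size $\delta_i\Lambda^{C-M/2}\le\delta_{i+1}$. Therefore
\begin{equation}\label{incr}
\beta^{(i)}-\beta^{(i-1)}=Q_i+r_i,\qquad r_i=O(\delta_{i+1};1/h_i).
\end{equation}
Here $r_i$ does not depend on $p_{i+1},\dots,p_K$, and
\[
Q_i=\frac1{1+\lambda^2}\int\ex^{\gamma\zeta}\big\langle\partial_uG_i(x,\ex^\zeta)\,L^{-1}[G_i(x,\ex^\zeta)]\big\rangle\,d\zeta .
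\]

\textbf{Step 2: the quadratic term.} Write $h=h_i$, $\Omega=\Omega_i$ and $k=\Omega q+z_k/h$. Taking the Fourier transform in $\zeta$, with $\tau=\Omega+t$, gives $Q_i=\sum_ka_k^2\,\mathsf q(z_k,e)$, where
\[
\mathsf q(z,e)=\operatorname{Re}\int\frac{-\ii\rho_1(t,e)+h^2\rho_2(t,e)}{\ii\sigma(1+h^2t)+|z-htq|^2+h^2}\,dt .
\]
The function $\rho_1$ is $\hat y(t)\int\ex^{(\gamma-1+\ii t)\zeta}y\,d\zeta/(4\pi(1+\lambda^2))$, and $\rho_2$ is the same expression with $y'$ inside the integral. Both are Schwartz functions of $t$, and
\[
\rho:=\int\rho_1\,dt=\frac1{2(1+\lambda^2)}\int\ex^{(\gamma-1)\zeta}y^2\,d\zeta>0 .
\]
Only $|z|\le C/h$ occurs. On this set the range $|t|>1/h$ contributes $O(h^\infty)$, with all derivatives. Hence
\[
|\partial_z^l\partial_e^j\mathsf q|\le C_{j,l}(1+|z|)^{-2-l},\qquad\mathsf q=\mathsf q_0+O(h),\qquad\mathsf q_0=-\frac{\rho\sigma}{\sigma^2+|z|^4}.
\]
The $z_k$ form a lattice of mesh $4\Lambda h\le4/\Lambda$, and $B_i(q+hz)$ has bounded $z$-derivatives. By Poisson summation, up to a negligible error,
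\begin{equation}\label{quad}
Q_i=\int B_i(q+hz)\,\mathsf q(z,e)\,dz=b_i+T_ip_i .
\end{equation}
Here $b_i=\Lambda\delta_i\int\eta_0(q+hz)\mathsf q\,dz=O(\Lambda^{C_0}\delta_i;1)$ is known in advance. With $p$ extended homogeneously of degree zero, the operator $T_i$ is
\[
T_ip(e)=\int(\eta_0p)(q+hz)\cos\varphi\;\mathsf q(z,e)\,dz,\qquad\varphi=d(q+hz)/h .
\]

\textbf{Step 3: inversion of $T_i$.} Let $p=O(1;1/h_{i-1})$, and note that $h/h_{i-1}=\Lambda^{-1/K}$. Since $d(q(e))=0$, we have $|\partial_e^j\varphi|\le C_j|z|$. On the support of the integrand, $|\nabla_z\varphi|$ is bounded below and $\partial_z^l\varphi=O(h^{l-1})$ for $l\geq1$.

Split the integral smoothly at $|z|\approx D$, where $D^{N+2}=\Lambda^{1/(4K)}$. In the outer part, each integration by parts gains a factor $D^{-1}+\Lambda^{-1/K}$. So that part is $O(\Lambda^{-\infty})$, with all its $e$-derivatives. The inner part is $O(D^N;1/h_{i-1})$.

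In the inner part, replace $p(q+hz)$, $\varphi$ and $\mathsf q$ by $p(e)$, $\nabla d(q)\cdot z$ and $\mathsf q_0$. The uniform error is $O(D^{N+2}\Lambda^{-1/K})$. Up to $O(\Lambda^{-\infty})$, the result is $\mathsf k(e)p(e)$, where $\mathsf k$ is the Fourier transform of $\mathsf q_0$ at $\nabla d(q)$. From $\sigma/(\sigma^2+|z|^4)=\int_0^\infty\ex^{-t|z|^2}\sin\sigma t\,dt$ we get
\[
\mathsf k(e)=-\rho\int_0^\infty(\pi/t)^{N/2}\ex^{-|\nabla d(q)|^2/4t}\sin\sigma t\,dt .
\]
As $d_0\to0$, the integral tends to $\int_0^\infty(\pi/t)^{N/2}\sin\sigma t\,dt\in(0,\infty]$, uniformly in $e$. Fix $d_0$ so that the smooth function $\mathsf k$ is negative.

Interpolating between the uniform bound and the derivative bounds gives
\[
T_ip-\mathsf kp=O(\Lambda^{-1/(4K)};1/h_{i-1}).
\]
So for any $r=O(\delta_i;1/h_{i-1})$, a finite Neumann series yields $p=O(\delta_i;1/h_{i-1})$ with $T_ip-r$ negligible.

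\textbf{Step 4: choice of the $p_i$.} Define $\beta^*_{\Lambda,K}=b_1$. Smooth $\beta_+-b_1$ at scale $\Lambda^{-2}$, with a kernel having enough vanishing moments. By \eqref{hyp}, the result $r$ is $O(\delta_1;1/h_0)$ and differs negligibly from $\beta_+-b_1$. Put $b_{K+1}=0$. Since $b_{i+1}=O(\delta_i;1)$, Step 3 lets us solve successively, up to negligible errors,
\[
T_1p_1=r-\beta_--b_2,\qquad T_ip_i=-r_{i-1}-b_{i+1}\quad(2\le i\le K).
\]
Adding \eqref{incr} over $i$ and using \eqref{quad} gives $\beta^{(K)}=b_1+r+r_K$, up to a negligible error. As $r_K$ is negligible, so is $\beta^{(K)}-\beta_+$.

By Lemma \ref{decay}, $V-\av V$ is negligible in $C^3$ on $\{|\zeta|\ge2\}$. Cutoffs in $\{2<|\zeta|<3\}$ remove these two discrepancies, at a negligible cost in $\|LV-G(x,V)\|_*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{wkb}]
Set $b=0$ in a fibre layer. On functions of $(\vartheta,W,P)$ we have $\partial_s=\omega bP\partial_\vartheta+P\partial_W+P'\partial_P$. Insert the ansatz into the left side $\mathcal E$ of \eqref{weq}, and expand in $1/\omega$.

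The term of order $\omega$ is a cell problem for $w_0$. In a fibre layer it is linear and the variables separate. Its solution is $w_0=\sum_iv_i(\vartheta_i)$, where $(1\pm\alpha\cos\vartheta_i)^2(|k_i|^2v_i'-Pe\cdot k_i)$ is constant.

In a ratchet layer, put $\Theta=\vartheta+bw_0$. To leading order $\nabla w=r\Theta'\mathbf n-\kappa$, and the cell problem is
\[
r^2\Theta''+\frac{n_0'(\Theta)}{n_0(\Theta)}\big(r^2\Theta'^2-|\kappa|^2\big)=0 .
\]
It is solved by $r\,n_0\Theta'=(|\kappa|^2n_0^2+2E)^{1/2}$. The condition $S'(E)=1/r$ says exactly that $w_0$ is $2\pi$-periodic. In both cases we normalize by $\av{w_0}=0$, and put $\psi=1+b\,\partial_\vartheta w_0>0$.

For $j\ge0$, the term of order $\omega^{-j}$ has the form $\mathcal Aw_{j+1}+F_j\mathcal B+\mathcal C_j$. Here $\mathcal A$ is the linearized cell operator, $\mathcal B$ does not depend on $j$, and $\mathcal C_j$ depends only on earlier terms. The operator $\mathcal A$ is elliptic on a torus, and $\mathcal A\psi=0$. By the maximum principle, its kernel and cokernel are one-dimensional.

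To find the solvability condition, write $\nabla$ for $\nabla_x-e\partial_s$. Every $x$-periodic $w(s,x)$ satisfies the energy identity
\[
\av{\mathcal Ew_s}=c\av{n^2w_s^2}-\frac d{ds}\big\langle-n^2w_s\,e\cdot\nabla w-\tfrac12n^2|\nabla w|^2\big\rangle .
\]
To leading order, the two means on the right are $P\cF$ and $H$. In a fibre layer this follows from $\av{(1+\alpha\cos)^{-2}}=(1-\alpha^2)^{-3/2}$. In a ratchet layer, the change of variable $\theta=\Theta(\vartheta)$ gives, to leading order,
\begin{gather*}
\av{n^2w_s^2}=P^2S/r,\qquad\av{n^2w_s\,e\cdot\nabla w}=P\,e\cdot\big(S\mathbf n-\av{n_0^2}\kappa\big),\\
\tfrac12\av{n^2|\nabla w|^2}=rS-E-\av{n_0^2}\,\kappa\cdot(\kappa-Pe),
\end{gather*}
and these yield \eqref{rat}. Thus, for arbitrary $w_1$ and $F_0$,
\[
P\big\langle\psi(\mathcal Aw_1+F_0\mathcal B+\mathcal C_0)\big\rangle=cP\cF-P\partial_WH-F_0\partial_PH .
\]
The right side does not contain $w_1$, so $\psi$ spans the cokernel. Also $P\av{\psi\mathcal B}=-\partial_PH\ne0$. Each $F_j$ is therefore determined by solvability, and then $w_{j+1}$ by $\av{w_{j+1}}=0$. The equation for $F_0$ is \eqref{eff}. The construction is unique and local in $W$, so (i) and (ii) follow.

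In a fibre layer, $\mathcal A=-\sum|k_i|^2\partial_i(n^2\partial_i)$ does not depend on $(P,e,c)$, and $\av{\psi\mathcal B}=-A_e$. Energy estimates bound $\mathcal A^{-1}$ in each Sobolev space, polynomially in the quantities listed in (iii). So (iii) follows by induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{funk}]
Let $P_l$ be the Gegenbauer polynomial associated with $\Sp$, normalized by $P_l(1)=1$. Put $p_l=P_l(t)(1-t^2)^{(N-3)/2}$, and let $d\nu$ be the uniform probability measure. By the Funk--Hecke formula \cite{Gr}, $\cR$ acts on harmonics of degree $l$ by $P_l(0)$, and $\mu\mapsto\int\phi_{a,\nu}\,\mu(\nu)\,d\nu$ acts by
\[
\tau_l=C_N\int_{-1}^1(a^2+t^2)^{-1/2}p_l(t)\,dt .
\]
For even $l$, the classical estimates for $P_l$ \cite[Chapter VII]{Sz} give $\int|p_l|\le C|P_l(0)|$ and
\[
|p_l(t)-p_l(0)|\le C|P_l(0)|\min(1,(1+l)|t|)\qquad(|t|\le1/2).
\]
Hence
\[
\tau_l=C_NP_l(0)\big(2\log(1/a)+O(\log(2+l))\big).
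\]
Thus $\tau_l/\tau_0\to P_l(0)$ as $a\to0$, while $|\tau_l|\le\tau_0$. Taking Riemann sums proves (i).

For (iii), choose $\epsilon>0$ so that $|\tau_l|\ge\frac12|P_l(0)|\tau_0$ for even $l\le a^{-\epsilon}$ and small $a$. Let $\phi^{(l)}$ be the harmonic components of $\phi$, and put $\mu=\sum_{l\le a^{-\epsilon}}\phi^{(l)}/\tau_l$. Then $\int\phi_{a,\nu}\mu\,d\nu=\phi+O(a^\infty)$. If $k_0$ is large and $\varepsilon_0$ is small, then $\frac12\le\tau_0\mu\le2$. The kernel is $a^{-2}$-Lipschitz in $\nu$. So a Riemann sum over cells of size $a^{M+3}$, each containing the direction of an integer vector of length $O(a^{-M-3})$, has the required properties.

For (ii), extend functions on the sphere homogeneously with degree $-1$. Then $\cR\mu(p)=C\int\delta(\nu\cdot p)\mu(\nu)\,d\nu$. A change of variable in $\nu$ shows that $\cP$ is invariant under invertible linear changes of $p$.

Write $p=z+e_0$ with $z\perp e_0$. Take a positive even $\mu$ equal to a multiple of $(1-(\nu\cdot e_0)^2)^{(1-N)/2}$ outside small caps around $\pm e_0$. This gives $\phi_1\in\cP$ with $\phi_1(z+e_0)=\varphi(e_0)$ for $|z|\le2$. Add to $\phi_1$ the function $\varphi(\epsilon z+e_0)-\varphi(e_0)$, cut off between $|z|=1$ and $|z|=2$ and extended evenly. For small $\epsilon$, the sum is still in the open set $\cP$. Rescaling $z$ gives $\phi_2\in\cP$ equal to $\varphi$ near $e_0$. By evenness, $\phi_2>\varphi$ near $-e_0$.

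Finally, let $\mu_1\ge0$ be smooth and even, and vanish exactly on $\{|\nu\cdot e_0|\le\epsilon'\}$. Then $\cR\mu_1$ vanishes exactly on two closed caps around $\pm e_0$. For small $\epsilon'$ and then large $A$, the function $\phi=\phi_2+A\cR\mu_1$ satisfies (ii).
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BLP} A. Bensoussan, J.-L. Lions, G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.
\bibitem{BH} H. Berestycki, F. Hamel, Front propagation in periodic excitable media, \emph{Comm. Pure Appl. Math.} 55 (2002).
\bibitem{DG} W. Ding, T. Giletti, Admissible speeds in spatially periodic bistable reaction-diffusion equations, \emph{Adv. Math.} 389 (2021); arXiv:2006.05118.
\bibitem{DLX} W. Ding, X. Liang, L. Xu, Bistable fronts in periodic media: phase reduction and realization of circle flows, arXiv:2610.34228.
\bibitem{DLL} W. Ding, Z. Liang, W. Liu, Continuity of pulsating wave speeds for bistable reaction-diffusion equations in spatially periodic media, arXiv:2208.06560.
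\bibitem{Du} A. Ducrot, A multi-dimensional bistable nonlinear diffusion equation in a periodic medium, \emph{Math. Ann.} 366 (2016).
\bibitem{FM} P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, \emph{Arch. Ration. Mech. Anal.} 65 (1977).
\bibitem{GR} T. Giletti, L. Rossi, Pulsating solutions for multidimensional bistable and multistable equations, \emph{Math. Ann.} 378 (2020).
\bibitem{GR2} T. Giletti, L. Rossi, Stability of propagating terraces in spatially periodic multistable equations in $\R^N$, arXiv:2503.07128.
\bibitem{GoW} P. Goodey, W. Weil, Intersection bodies and ellipsoids, \emph{Mathematika} 42 (1995).
\bibitem{Gr} H. Groemer, \emph{Geometric Applications of Fourier Series and Spherical Harmonics}, Cambridge University Press, 1996.
\bibitem{Guo} H. Guo, Propagating speeds of bistable transition fronts in spatially periodic media, \emph{Calc. Var. Partial Differential Equations} 57 (2018).
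\bibitem{GHR} H. Guo, F. Hamel, L. Rossi, Reaction-diffusion equations in periodic media: spreading speeds and spreading sets, arXiv:2609.18795.
\bibitem{GLLW} H. Guo, W.-T. Li, R. Liu, Z.-C. Wang, Curved fronts of bistable reaction-diffusion equations in spatially periodic media, \emph{Arch. Ration. Mech. Anal.} 242 (2021).
\bibitem{GW} H. Guo, H. Wang, Curved fronts of bistable reaction-diffusion equations in spatially periodic media: $N\ge2$, arXiv:2501.03815.
\bibitem{Ka} A. K\"all\'en, Isometric embedding of a smooth compact manifold with a metric of low regularity, \emph{Ark. Mat.} 16 (1978).
\bibitem{Lu} J. C. Luke, A perturbation method for nonlinear dispersive wave problems, \emph{Proc. Roy. Soc. A} 292 (1966).
\bibitem{Mo} P. S. Morfe, A variational principle for pulsating standing waves and an Einstein relation in the sharp interface limit, arXiv:2003.07298.
\bibitem{Na1} J. Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954).
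\bibitem{Na2} J. Nash, The imbedding problem for Riemannian manifolds, \emph{Ann. of Math.} 63 (1956).
\bibitem{Ro} L. Rossi, The Freidlin--G\"artner formula for general reaction terms, \emph{Adv. Math.} 317 (2017).
\bibitem{St} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, \emph{Ann. Inst. Fourier} 15 (1965).
\bibitem{Sz} G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.
\bibitem{Xin} X. Xin, Existence and stability of traveling waves in periodic media governed by a bistable nonlinearity, \emph{J. Dynam. Differential Equations} 3 (1991).
\end{thebibliography}
\end{document}
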